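\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\PM}{\operatorname{pm}}

\begin{document}

\begin{center}
\bf The Ptolemy relation and the values of the permanent
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small
\noindent
{\sc Abstract}: Brualdi and Newman showed in 1965 that every integer
from $0$ to $2^{n-1}$ is the permanent of an $n$-by-$n$ matrix of 0's and 1's.
We show that the unbroken run of values extends to $(n-O(\log n))!$,
which is nearly as far as the largest value $n!$.
Consequently the least order of a 0,1-matrix with permanent $k$
is asymptotic to $\log k/\log\log k$,
and is determined up to an additive error of $O(\log\log k)$.
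The corresponding statements hold for perfect matchings
of graphs that need not be bipartite.
The construction is explicit. It uses a snake from the matchings model
for frieze patterns and a classical case of the Ptolemy relation satisfied by that model.
}

\section{Introduction} \label{sec-intro}

Enumeration usually starts with a graph and ends with a number.
This article goes the other way: given a number $k$,
how small can a graph with exactly $k$ perfect matchings be?
All our graphs are simple (with multiple edges, two vertices would do).

The {\it permanent\/} of an $n$-by-$n$ matrix of 0's and 1's
is the number of perfect matchings of the bipartite graph
whose vertices are the rows and columns and whose edges are the 1's.
It lies between $0$ and $n!$, but not every number in that range occurs.
When $n=3$, for example, the values are $0,1,2,3,4$ and $6$.
Let $B(n)$ be the largest number such that all of $0,1,\dots,B(n)$ occur,
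and let $\nu(k)$ be the least order of a 0,1-matrix with permanent $k$.

The problem of estimating these quantities goes back to
Brualdi and Newman~\cite{BN}, who proved that $B(n)\geq 2^{n-1}$,
so that $\nu(k)\leq\log_2 k+O(1)$; see also~\cite{GMW}.
Guterman and Taranin~\cite{GT} improved the bound on $B(n)$
by a factor of about two, and theirs is the best bound known to me.
This leaves open whether $B(n)$ grows exponentially, factorially,
or at some rate in between.
(For other inverse problems of this kind, see Chan and Pak~\cite{CP}.)

We will see that the growth is factorial. In fact
\[
\frac{n!}{n^{\,6\log_2 n+25}}\ \leq\ B(n)\ \leq\ n!
\qquad\mbox{and}\qquad
\nu(k)\sim\frac{\log k}{\log\log k}
\]
(Theorem~\ref{thm-main} and Corollary~\ref{cor-main}).

The difficulty is that a graph with nearly $n!$ perfect matchings is dense,
and a small change to a dense graph
ordinarily changes the count by an enormous amount.
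We need to be able to change it by exactly 1.
Frieze patterns exhibit the kind of cancellation required.
In the model of Carroll and Price, as presented by Propp~\cite{P},
the entries of a frieze pattern count perfect matchings of snake graphs,
and Kuo's condensation lemma~\cite{K} shows that they obey the Ptolemy relation.
That relation produces pairs of large products whose difference is small.
Our main observation is that this cancellation
survives the passage from a path to its complement,
where it supplies differences at every scale from 1 up to factorial size.

Section~\ref{sec-snake} recalls the matchings model
and uses a snake to form linear combinations of matching numbers.
Section~\ref{sec-paths} carries the Ptolemy relation over to dense graphs.
In section~\ref{sec-main} the two are joined to prove the main theorem.
The proofs in these three sections are elementary and self-contained.
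Section~\ref{sec-det} treats the analogous question for determinants,
using two published theorems on random matrices,
and section~\ref{sec-other} gives an upper bound and some open problems.

\section{Snakes and the Ptolemy relation} \label{sec-snake}

Write $\PM(G)$ for the number of perfect matchings of $G$.
The graph with no vertices has one perfect matching.

The model of~\cite{P} begins with a triangulated polygon.
It has a black vertex for each corner and a white vertex for each triangle,
and each triangle is joined to its three corners.
Deleting two black vertices $i$ and $j$
leaves a graph with some number $m_{i,j}$ of perfect matchings.
These numbers are the entries of the Conway--Coxeter frieze pattern
of the triangulation, and for corners $i,j,k,l$ in cyclic order
they satisfy the Ptolemy relation
\[
m_{i,k}\,m_{j,l}=m_{i,j}\,m_{k,l}+m_{i,l}\,m_{j,k}.
\]
We need two special cases of the model, and we check both directly.

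First suppose that a long run of consecutive corners
lie on exactly $x$ triangles each.
Along this run $m_{i,j}=p_{j-i-1}(x)$, where
\[
p_{-1}=0,\qquad p_0=1,\qquad p_{r+1}=x\,p_r-p_{r-1}.
\]
Thus $p_1=x$, $p_2=x^2-1$, $p_3=x^3-2x$, and so on.
The Ptolemy relation for the corners $0,\ 1,\ a+1,\ b+2$
is the following classical identity.

\begin{lemma} \label{lem-ptolemy}
For $0\leq a\leq b$ we have $p_a\,p_b-p_{a-1}\,p_{b+1}=p_{b-a}$.
\end{lemma}

\begin{proof}
This is clear for $a=0$. For $a\geq1$ the left side equals
\[
(x p_{a-1}-p_{a-2})\,p_b-p_{a-1}\,(x p_b-p_{b-1})
=p_{a-1}\,p_{b-1}-p_{a-2}\,p_b,
\]
which is the left side for the pair $(a-1,b-1)$.
\end{proof}

Next take the zig-zag triangulation whose corners are labeled $0,1,\dots,a$
and whose triangles are $t_i=\{i-1,i,i+1\}$ for $1\leq i\leq a-1$.
(The labels now alternate between the two sides of a strip.)
Form the bipartite graph and delete only the black vertex $0$.
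Call the result $S_a$.
It has $a$ black vertices $1,\dots,a$ and $a-1$ white vertices.
Let $F_1,F_2,F_3,\ldots=1,1,2,\ldots$ be the Fibonacci numbers. Then
\begin{equation} \label{eq-fib}
\PM(S_a-j)=F_j\qquad(1\leq j\leq a).
\end{equation}
Indeed, if $j<a$ then the black vertex $a$ must be matched with $t_{a-1}$,
and removing this pair leaves $S_{a-1}-j$.
So we may assume $a=j$.
The count is then the permanent of the matrix of order $j-1$
with 1's on its three central diagonals and 0's elsewhere,
and expansion along the last row gives the Fibonacci recurrence.

The snake $S_a$ has one black vertex to spare,
and it can lend that vertex to another graph.

\begin{lemma} \label{lem-glue}
Let $u_0,\dots,u_h$ be distinct vertices of a graph $H$,
and let $w_0,\dots,w_h$ be integers with $0\leq w_i<F_{a+2}$.
Then one can add edges between the $u_i$ and the black vertices of $S_a$
so that the disjoint union of $H$ and $S_a$ becomes a simple graph $G$ with
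\[
\PM(G)=\sum_{i=0}^h w_i\,\PM(H-u_i).
\]
\end{lemma}

\begin{proof}
Each $F_j$ is at most one more than the sum of its predecessors.
By induction, therefore, the subset sums of $F_1,\dots,F_a$
are all the integers from $0$ to $F_1+\dots+F_a=F_{a+2}-1$.
Write $w_i=\sum_{j\in J_i}F_j$ with $J_i\subseteq\{1,\dots,a\}$,
and join $u_i$ to the black vertices in $J_i$.

In a perfect matching of $G$ the $a-1$ white vertices of $S_a$
use up all its black vertices but one, say $j$.
That vertex is matched with some $u_i$ for which $j\in J_i$,
and no other edge of the matching runs between $S_a$ and $H$.
By~(\ref{eq-fib}) the edge from $j$ to $u_i$
lies in exactly $F_j\,\PM(H-u_i)$ perfect matchings.
Now sum over $i$ and over $j\in J_i$.
\end{proof}

Replacing an integer weight by a small unweighted graph
is a familiar device from Valiant's work on the permanent~\cite{V}.
What matters here is that a single snake carries all the weights at once,
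so that its size does not depend on $h$.
When $H$ is a single vertex the lemma gives an exponential lower bound
for $B(n)$, of the same kind as the one in~\cite{BN}.
To do better we need a graph $H$ for which
the numbers $\PM(H-u_i)$ are very large and very close together.

\section{Complements of paths} \label{sec-paths}

We treat two cases side by side.
In the {\it bipartite case\/}, the {\it host\/} on $2r$ vertices
is the complete bipartite graph $K_{r,r}$, and we put $N_r=r!$.
In the {\it general case\/} the host is the complete graph $K_{2r}$,
and we put $N_r=(2r-1)!!=1\cdot3\cdots(2r-1)$.
Either way the host has $N_r$ perfect matchings, $N_0=N_1=1$, and
\begin{equation} \label{eq-ratio}
N_{r-1}\leq N_r\leq(2r-1)\,N_{r-1}\qquad(r\geq1).
\end{equation}

Let $m=2h$ be an even number, at least 4.
Define $H_m$ to have vertices $v_0,v_1,\dots,v_{2m}$,
with $v_i$ joined to $v_j$ when $|i-j|\geq2$;
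in the bipartite case we also require that $i-j$ be odd.
So the edges that have been left out are those of the path
$v_0v_1\cdots v_{2m}$. Put
\[
c_i=\PM(H_m-v_{2i})\qquad(0\leq i\leq h).
\]
Here are the first few values in the bipartite case,
with their successive differences.
\[
\begin{array}{c|l|r}
m & c_0,\dots,c_h & \mbox{differences}\\ \hline
4 & 3,\ 4,\ 5 & 1,\ 1\\
6 & 96,\ 115,\ 116,\ 117 & 19,\ 1,\ 1\\
8 & 5413,\ 6184,\ 6203,\ 6204,\ 6205 & 771,\ 19,\ 1,\ 1
\end{array}
\]
These numbers belong to the {\it probl\`eme des m\'enages\/}~\cite{KR};
they arise when one husband's seat is fixed in advance, as in~\cite{SM}.
Notice that the entries grow rapidly with $m$,
while the differences, read from the right, do not depend on $m$ at all.

To explain this we use the standard sieve formula
for matchings of a complement (see~\cite{KR} and~\cite{G}).
If $D$ is a graph with $q$ vertices, let
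\[
\mu_D(x)=\sum_j(-1)^j\,m_j(D)\,x^{q-2j},
\]
where $m_j(D)$ counts the sets of $j$ disjoint edges of $D$.
This polynomial is multiplicative over disjoint unions.
For a path with $q$ vertices it equals $p_q$,
as one sees by asking whether the last edge is used.
Let $I$ be the linear functional on even polynomials with $I(x^{2j})=N_j$.
Any $j$ disjoint edges of the host on $2r$ vertices
lie in exactly $N_{r-j}$ of its perfect matchings.
So if $D$ is a spanning subgraph of the host,
inclusion-exclusion shows that
the number of perfect matchings of the host
that use no edge of $D$ is $I(\mu_D)$.

In particular
\[
c_i=I(p_{2i}\,p_{2m-2i}).
\]
Likewise $d_r=I(x\,p_{2r-1})$ counts the perfect matchings
of the host on $2r$ vertices
that avoid a given path through $2r-1$ of those vertices.
Note that $d_1=1$.

\begin{lemma} \label{lem-diff}
For $1\leq i\leq h$ we have $c_i-c_{i-1}=d_{m-2i+1}$.
In particular $c_h-c_{h-1}=1$.
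\end{lemma}

\begin{proof}
Since $2i\leq 2m-2i$, Lemma~\ref{lem-ptolemy} gives
\begin{align*}
p_{2i}\,p_{2m-2i}-p_{2i-1}\,p_{2m-2i+1}&=p_{2m-4i},\\
p_{2i-1}\,p_{2m-2i+1}-p_{2i-2}\,p_{2m-2i+2}&=p_{2m-4i+2}.
\end{align*}
The right sides add up to $x\,p_{2m-4i+1}$.
Add the two equations and apply $I$.
\end{proof}

We also need to know that the differences leave no large gaps in scale.

\begin{lemma} \label{lem-size}
We have $N_r/16\leq d_r\leq N_r$ for every odd $r\geq1$,
and $N_m/32\leq c_i\leq N_m$ for $0\leq i\leq h$.
\end{lemma}

\begin{proof}
The upper bounds are clear, and so is the case $r=1$.
Take the host on $2r$ vertices, for any $r\geq3$,
and delete the edges of a path one at a time, in order along the path.
Suppose the next edge to go is $uv$, with $u$ the earlier vertex.
At this moment $v$ has lost no edge,
and $u$ has lost only the edge to its predecessor, if it has one.

Let $M$ be a perfect matching of the current graph that contains $uv$.
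At least $r-2$ other edges of $M$ miss the predecessor of $u$.
Write such an edge as $u'v'$,
where in the bipartite case $u'$ is on the same side as $u$.
Replacing $uv$ and $u'v'$ by $uv'$ and $u'v$
gives a perfect matching of the current graph that avoids $uv$.
From the new matching we can recover both $M$ and the chosen edge,
by looking at the partners of $u$ and $v$.
So the matchings that avoid $uv$
are at least $r-2$ times as numerous as those that contain it.
Hence each deletion multiplies the number of perfect matchings
by at least $1-\frac1{r-1}$.

Now $(1-1/t)^t\geq1/4$ for $t\geq2$.
The path defining $d_r$ has $2(r-1)$ edges, so $d_r\geq N_r/16$.
The path defining $c_0$ has $2(m-1)+1$ edges, so $c_0\geq N_m/32$.
Finally $c_i\geq c_0$ by Lemma~\ref{lem-diff}.
\end{proof}

\section{Graphs with a given number of matchings} \label{sec-main}

The differences $c_i-c_{i-1}$ can serve as the place values
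of a system of numeration.
Suppose, for instance, that we want a bipartite graph
with 2026 perfect matchings.
Take $m=6$, so that the $c_i$ are $96,115,116,117$, with sum $444$.
Repeated division gives
\[
2026=4\cdot444+2\cdot96+3\cdot(115-96)+1\cdot(116-115)+0\cdot(117-116),
\]
and collecting terms gives
\[
2026=3\cdot96+6\cdot115+5\cdot116+4\cdot117.
\]
The weights $3,6,5,4$ are less than $F_6=8$,
so Lemma~\ref{lem-glue} builds the graph out of $H_6$ and $S_4$.
The point of the next lemma is that the weights stay polynomial in $m$,
although the number being represented is of factorial size.

Put $T_m=64\,m^3N_m$. This is an increasing function of $m$.

\begin{lemma} \label{lem-digits}
Let $m=2h\geq4$, and let $k$ be an integer with $T_m\leq k<T_{m+2}$.
Then $k=\sum_{i=0}^h w_i\,c_i$ for some integers $w_i$
with $0\leq w_i<2^{18}m^4$.
\end{lemma}

\begin{proof}
Put $E=64m^2$ and $C=c_0+\dots+c_h$.
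By Lemma~\ref{lem-size},
\begin{equation} \label{eq-C}
mN_m/64\ \leq\ C\ \leq\ mN_m.
\end{equation}
Define the place values
\[
b_{-1}=C,\qquad b_0=c_0,\qquad b_i=c_i-c_{i-1}=d_{m-2i+1}\quad(1\leq i\leq h).
\]
They are positive integers, and $b_h=1$.
By Lemma~\ref{lem-size} and~(\ref{eq-ratio}),
\[
\frac{b_{-1}}{b_0}\leq32m,\qquad
\frac{b_0}{b_1}\leq\frac{16N_m}{N_{m-1}}\leq32m,\qquad
\frac{b_{i-1}}{b_i}\leq\frac{16N_{m-2i+3}}{N_{m-2i+1}}\leq16(2m)^2
\]
for $2\leq i\leq h$. So $b_{i-1}\leq E\,b_i$ for all $0\leq i\leq h$.

Divide $k$ by $C$, divide the remainder by $b_0$,
divide the new remainder by $b_1$, and so on.
Since $b_h=1$ nothing is left at the end, and we obtain
\[
k=wC+\sum_{i=0}^h e_i\,b_i,\qquad w=\lfloor k/C\rfloor,\qquad 0\leq e_i<E.
\]
With $e_{h+1}=0$, this says that $k=\sum_{i=0}^h w_i\,c_i$, where
\[
w_i=w+e_i-e_{i+1}.
\]
By~(\ref{eq-C}) we have $k\geq T_m\geq EC$.
So $w\geq E$, and therefore $0\leq w_i\leq2w$.
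Finally, since $m\geq4$,
\[
k<T_{m+2}\leq64\,(3m/2)^3\,(3m)^2N_m<2^{11}m^5N_m,
\]
and~(\ref{eq-C}) gives $2w\leq2k/C<2^{18}m^4$.
\end{proof}

\begin{theorem} \label{thm-main}
Let $s$ and $n$ be positive integers with $n\geq s+6\log_2s+24$.
\begin{enumerate}
\item[(a)] Every integer $k$ with $0\leq k\leq s!$
is the permanent of an $n$-by-$n$ matrix of 0's and 1's.
\item[(b)] Every integer $k$ with $0\leq k\leq(2s-1)!!$
is the number of perfect matchings of a simple graph with $2n$ vertices.
\end{enumerate}
\end{theorem}

\begin{proof}
We work in the bipartite case for (a) and in the general case for (b),
so that the hypothesis reads $0\leq k\leq N_s$.
Adding an isolated edge does not change the number of perfect matchings,
so it is enough to use at most $2n$ vertices.
If $s=1$ then $k\leq1$ and two vertices suffice.
Assume $s\geq2$, so that $n\geq32$.

Suppose first that $k<T_4$.
Since $T_4\leq4096\cdot105<514229=F_{29}$,
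we may apply Lemma~\ref{lem-glue}
with $H$ a single vertex, $w_0=k$ and $a=27$.
The result is bipartite, with 27 vertices on each side.

Otherwise there is an even $m\geq4$ with $T_m\leq k<T_{m+2}$.
By~(\ref{eq-ratio}),
\[
N_{m+3}\leq(2m+5)^3N_m<T_m\leq k\leq N_s,
\]
so $m\leq s-4$.
Put $a=\lceil6\log_2m\rceil+27$.
The golden ratio $\phi$ satisfies $\phi^3>4$, so
\[
F_{a+2}\geq\phi^a\geq2^{2a/3}\geq2^{18}m^4.
\]
We may therefore apply Lemma~\ref{lem-glue} to $H=H_m$,
with $u_i=v_{2i}$ and with the weights given by Lemma~\ref{lem-digits}.
The resulting simple graph has $\sum_i w_ic_i=k$ perfect matchings.
It has $(2m+1)+(2a-1)=2(m+a)$ vertices, and
\[
m+a\leq(s-4)+(6\log_2s+28)\leq n.
\]
In case (a) the graph is bipartite.
One side consists of the $m+1$ even-numbered vertices of $H_m$
and the $a-1$ white vertices of the snake.
The other consists of the $m$ odd-numbered vertices
and the $a$ black vertices.
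\end{proof}

\begin{corollary} \label{cor-main}
For every $n\geq1$,
\[
n!\,/\,n^{\,6\log_2n+25}\ \leq\ B(n)\ \leq\ n!\,.
\]
If $s(k)$ denotes the least positive integer $s$ with $s!\geq k$,
then for every $k\geq2$,
\[
s(k)\ \leq\ \nu(k)\ \leq\ s(k)+6\log_2s(k)+25.
\]
In particular $\nu(k)=s(k)+O(\log\log k)$ and $\nu(k)\sim\log k/\log\log k$.
\end{corollary}

\begin{proof}
No permanent of order $n$ exceeds $n!$,
so $B(n)\leq n!$ and $\nu(k)\geq s(k)$.
Let $s=\lfloor n-6\log_2n-24\rfloor$.
If $s\geq1$, the theorem gives $B(n)\geq s!\geq n!/n^{n-s}$,
and $n-s\leq6\log_2n+25$.
If $s<1$, the stated lower bound is at most 1 and there is nothing to prove.
The upper bound on $\nu(k)$ is the theorem with $s=s(k)$,
and $s(k)\sim\log k/\log\log k$ by Stirling's formula.
\end{proof}

Remark: It follows that the permanent takes $n!\,e^{-O(\log^2n)}$
distinct values on 0,1-matrices of order $n$.
The proof is also an algorithm.
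The $c_i$ can be computed from the recurrence for the $p_r$,
and the rest is repeated division,
so the matrix can be written down in time polynomial in $\log k$.

\section{A determinantal analogue} \label{sec-det}

The same question has long been asked for determinants.
The best result I know of is that of Shah~\cite{Sh},
who showed that the determinants of $n$-by-$n$ 0,1-matrices
include all integers up to a constant times $2^n/n$.
Hadamard's upper bound is $2^{-n}(n+1)^{(n+1)/2}$.

Here too we can let one small attachment carry a whole row of weights.
Row operations will keep the weights small,
so we do not need an explicit counterpart of $H_m$,
and we can quote two facts about random matrices instead.

(1) (Nguyen and Wood~\cite{NW}.)
The probability that a uniformly random $m$-by-$(m+1)$ 0,1-matrix
maps $\Z^{m+1}$ onto $\Z^m$ tends to $\prod_{j\geq2}\zeta(j)^{-1}>0$.
This event says that the maximal minors have no common factor.

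(2) (Nguyen and Vu~\cite{NV}.)
If $A$ is a uniformly random $\pm1$-matrix of order $m+1$, then
$(\log|\det A|-\frac12\log m!)/\sqrt{\frac12\log(m+1)}$
converges in law to a standard normal variable.

In (2), change signs so that the first row and column of $A$ consist of 1's,
and subtract the first row from the others.
This shows that $2^{-m}|\det A|$ is distributed like
the absolute determinant of a uniformly random 0,1-matrix of order $m$.
The latter is therefore at least $2^{-m}\sqrt{m!}/m$
with probability tending to 1.

\begin{theorem} \label{thm-det}
There is a constant $K$ such that, for $n\geq2$, every integer $k$ with
$|k|\leq2^{-n}\sqrt{n!}\;e^{-K\log^2n}$
is the determinant of an $n$-by-$n$ matrix of 0's and 1's.
\end{theorem}

\begin{proof}
For an $m$-by-$(m+1)$ matrix $M$, let $c$ be the vector of signed maximal minors,
so that appending a row $w$ to $M$ gives determinant $c\cdot w$.
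By (1) and (2), for every large $m$ there is a 0,1-matrix $M$
for which the entries of $c$ have no common factor
and $|c_{m+1}|\geq2^{-m}\sqrt{m!}/m$.

Let $|k|\leq|c_{m+1}|$, and choose $w\in\Z^{m+1}$ with $c\cdot w=k$.
The vector $w-(0,\dots,0,k/c_{m+1})$ is orthogonal to $c$,
so it is a real combination of the rows of $M$.
After subtracting integer multiples of those rows from $w$,
we may assume that the coefficients lie in $[0,1)$.
Then $|w_j|\leq m+1$ for all $j$.

We now build an $a$-by-$(a-1)$ 0,1-matrix $S$
and an integer row vector $g$ with $gS=0$.
Start with one row, no columns, and $g=(1)$.
A step consists of adding a row of 0's,
and then a column with 1's in the new row and in one or two old rows.
We extend $g$ by minus the sum of its entries in those old rows.
If $y$ is an entry of $g$, three steps produce the entries $-y,\ -y,\ 2y$.
Let $\ell$ be least with $2^\ell>m+1$.
After $3\ell$ steps we have $a=3\ell+1$,
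and $g$ contains both $2^j$ and $-2^j$ for $0\leq j<\ell$.
So there is an $a$-by-$(m+1)$ 0,1-matrix $W$ with $gW=w$.

Consider the 0,1-matrix
\[
\left(\begin{array}{cc}M&0\\ W&S\end{array}\right)
\]
of order $m+a$.
Since $g_1=1$, we may replace the first of its lower $a$ rows
by $g\,(W\ \ S)=(w\ \ 0)$ without changing the determinant.
The matrix $S$ without its first row is triangular with 1's on the diagonal.
So the determinant is $c\cdot w=k$.

For large $n$, take $m=n-\lceil4\log_2n\rceil$, so that $m+a\leq n$,
and pad with an identity matrix.
Then $2^{-m}\sqrt{m!}/m\geq2^{-n}\sqrt{n!}\;e^{-O(\log^2n)}$.
For the finitely many remaining $n$,
increase $K$ until only $k=0$ is in question.
\end{proof}

Together with Hadamard's bound, this shows that
the unbroken run of determinants has length $n^{n/2}e^{O(n)}$.

\section{Further questions} \label{sec-other}

\subsection{The remaining factor}

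Is $B(n)$ at least a constant times $n!$?
Our construction cannot show this.
All the information about $k$ is stored in the edges
between the snake and the rest of the graph,
and storing $n\log n$ bits there
requires a snake with at least a constant times $\log n$ vertices.
If there is such a constant, it is at most $1/e$.

\begin{proposition}
$B(n)\leq(1/e+o(1))\,n!$.
\end{proposition}

\begin{proof}
Put $f(r)=(\log r!)/r$.
Then $r\,(f(r)-f(r-1))=\log r-f(r-1)$.
This is at least $\log2$ by the inequality of arithmetic and geometric means,
and it tends to 1 by Stirling's formula.
So $f(r)-f(r-1)\geq(1-o(1))/n$ uniformly for $2\leq r\leq n$.
Br\`egman's theorem~\cite{Br} says that
a 0,1-matrix with positive row sums $r_1,\dots,r_n$
has permanent at most $\exp\sum_if(r_i)$.
A matrix with $z$ zeros thus has permanent at most $n!\,e^{-(1-o(1))z/n}$.

Fix $\lambda>1/e$. There is a $\gamma<1$ such that, for large $n$,
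a matrix with permanent at least $\lambda\,n!$ has $z\leq\gamma n$.
Up to permuting rows and columns, there are at most $4^zz!$ matrices with $z$ zeros.
Indeed, such a matrix is determined by two compositions of $z$
(the nonzero numbers of zeros in the rows and in the columns)
and the permutation relating the row-by-row
and column-by-column orders of the zeros.
So only $o(n!)$ values of the permanent are at least $\lambda\,n!$,
and $B(n)\leq(\lambda+o(1))\,n!$.
\end{proof}

\subsection{Spanning trees}

Sedl\'a\v{c}ek~\cite{Se} asked for the least number of vertices
of a simple graph with exactly $k$ spanning trees.
Azarija and \v{S}krekovski~\cite{AS} conjectured that it is $o(\log k)$;
see~\cite{CKP} for an approach through continued fractions.
Spanning trees of complements of paths
are also governed by the polynomials $p_r$,
so small differences are available there too.
What is missing is a counterpart of Lemma~\ref{lem-glue}.
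A perfect matching can be forced to cross a large cut exactly once,
and a spanning tree cannot.
The present method says nothing about this problem.

\end{document}
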